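\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Sig}{\mathscr{S}}
\newcommand{\Sone}{\mathscr{S}^1_{+1,\sim}}
\newcommand{\Sdyn}{\mathscr{S}^2_{\mathsf{dyn}}}
\newcommand{\Data}{\mathfrak{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Preds}{\mathcal{P}}
\newcommand{\Defs}{\mathcal{D}}
\newcommand{\Ind}{\mathcal{I}}
\newcommand{\rel}{{\lhd}}
\newcommand{\prev}{\mathsf{prev}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\col}{\mathit{col}}
\newcommand{\proc}{\prec_{\mathsf{proc}}}
\newcommand{\msg}{\prec_{\mathsf{msg}}}
\newcommand{\cl}[1]{\mathbf{#1}}
\newcommand{\lab}[1]{\mathsf{#1}}
\newcommand{\eoex}{\hfill$\Diamond$}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A logic over data words that captures\\ class register automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
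\institute{}
\maketitle

\begin{abstract}
Class register automata are one-way automata over words with multiple data
values. Bollig showed that they realize every specification in a local
existential monadic second-order logic, at an elementary cost. We strengthen
this theorem in three ways. First, we let formulas count the data values found
along regular paths into the past. The resulting logic is strictly stronger and
has exactly the power of the automata. Second, we translate it in triply
exponential time, using doubly exponentially many registers, and we prove that
both bounds are optimal, already for local first-order sentences. Third,
first-order sentences yield unambiguous automata. We also show that four
inclusions whose strictness was left open are strict, and we make the
translation effective for infinite words.
\end{abstract}

\section{Introduction}

A \emph{data word} attaches to each position a label from a finite alphabet and
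some values from an infinite domain. If the values are process identities, it
describes an execution of a system with unboundedly many processes. The
\emph{realizability} problem asks to turn a logical specification of such
executions into an automaton that implements it.

Bollig~\cite{Bol11} introduced \emph{class register automata} for this purpose.
They extend both register automata~\cite{KF94} and class memory
automata~\cite{BS10}. His main theorem states that, over every signature, each
sentence of a local existential monadic second-order logic, rEMSO, has an
equivalent automaton that is computable in elementary time. The theorem gives
only an inclusion, and no logic is known to match the automata. Its cost is not
determined either. The construction has registers for every colored local
pattern and uses sets of such patterns as states, which amounts to a threefold
exponential number of registers and a fourfold exponential number of states.
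Moreover, the automaton guesses an arbitrary coloring, so it is highly ambiguous.

Exact characterizations exist for neighboring models. Class memory automata
correspond to a two-variable logic~\cite{BDMSS11,BS10}. Register automata are
described by logics with restricted data tests~\cite{CLP15,Pio26}, and set
automata by a two-variable logic with regular predicates~\cite{GMR26}. For a
fixed set of processes and no data, communicating automata are equivalent to
EMSO logic~\cite{BL06}. This remains true with the causal order, though at a
non-elementary cost~\cite{BFG18}. None of these results covers class register
automata with data, and we know of no improvement of the theorem
of~\cite{Bol11} in its general setting.

\paragraph{Contribution.}
We extend rEMSO to a logic hEMSO, which can count the data values reached along
regular paths through the \emph{history} of a position. We prove the following.
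\begin{itemize}
\item Over every signature, hEMSO and class register automata are expressively
equivalent (Theorem~\ref{thm:main}). The logic is strictly stronger than rEMSO,
already over words with one data value (Corollary~\ref{cor:hier}).
\item The translation takes triply exponential time and uses doubly
exponentially many registers. Both bounds are optimal, even for the first-order
fragment of rEMSO (Theorem~\ref{thm:lower}).
\item First-order sentences are translated into unambiguous automata.
\end{itemize}
We also settle the open inclusions in the hierarchy of~\cite[Thm.~4]{Bol11}, and
we answer the question from~\cite[Sect.~7]{Bol11} whether the translation is
effective for infinite words.

Like~\cite{BL06,Bol11}, we start from Hanf's theorem and compute the
neighborhood of each position. We describe neighborhoods by walks, in the spirit
of~\cite{DG07}, and we detect closed walks by a three-color rule. Monotonicity
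is used to exclude spurious cycles in~\cite{Bol11}, and it is combined with a
bounded coloring to evaluate loops without data in~\cite{BFG18}. Our rule builds
on both ideas. Its distinctive feature is that it has \emph{exactly one}
solution on every finite data word.

\paragraph{Outline.}
Sections~\ref{sec:words}--\ref{sec:cra} present data words, the logics, and the
automata. Section~\ref{sec:real} states the main theorem and translates formulas
into automata, and Section~\ref{sec:back} proves the converse. Lower bounds and
separations follow in Section~\ref{sec:lower}, and infinite words in
Section~\ref{sec:inf}. Section~\ref{sec:concl} lists open questions.

\section{Data Words}\label{sec:words}

We work in the framework of~\cite{Bol11}. Let $[n]=\{1,\dots,n\}$,
$\exp_1(n)=2^n$, and $\exp_{j+1}(n)=2^{\exp_j(n)}$. Logarithms are to base $2$.
Fix a finite alphabet $\Sigma$, an infinite set $\Data$, and $m\ge0$. A
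\emph{data word} is a finite sequence $w=w_1w_2\ldots$ of letters from
$\Sigma\times\Data^m$. Position $i$ has label $\ell(i)$ and data values
$d^1(i),\dots,d^m(i)$.

A \emph{signature} $\Sig$ is a finite set of symbols $\rel$, each interpreted in
every data word as a binary relation on positions. We require that $i\lhd j$
implies $i<j$, that each position $i$ has at most one $\rel$-successor
$\nxt_\rel(i)$ and at most one $\rel$-predecessor $\prev_\rel(i)$, and that the
relation is \emph{monotone}:
\begin{equation}\label{eq:mono}
\text{if } i\lhd j,\ i'\lhd j',\ w_i=w_{i'},\ w_j=w_{j'},\quad
\text{then } i<i' \text{ iff } j<j'.
\end{equation}

\begin{example}
The signature $\Sone$ has $m=1$. It consists of the direct successor
$\prec_{+1}$ and the relation $\prec_\sim$ between consecutive occurrences of a
value.

The signature $\Sdyn$ has $m=2$ and models message passing. The letter $!(c,d)$
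is a send from process $c$ to process $d$, and $?(d,c)$ is the corresponding
receive. The relation $\proc$ joins consecutive positions with the same first
value. The relation $\msg$ joins the $t$-th $!(c,d)$ to the $t$-th $?(d,c)$,
provided the send comes first. A third relation concerns two further labels for
process creation, which we will not use. \eoex
\end{example}

\paragraph{Walks and Spheres.}
A \emph{walk} is a word $u$ over $\{\rel,\rel^{-1}\mid\rel\in\Sig\}$. Walks act
partially on positions by $i\cdot\rel=\nxt_\rel(i)$ and
$i\cdot\rel^{-1}=\prev_\rel(i)$. Each map $i\mapsto i\cdot u$ is injective, and
its inverse is given by a walk $u^{-1}$ of the same length. The \emph{distance}
from $i$ to $j$ is the least $|u|$ such that $i\cdot u=j$. We write
$\Data^k_B(i)$ for the set of values $d^k(j)$ with $j$ at distance at most $B$
from $i$.

Let $\Preds$ be a finite set of unary predicates. A \emph{marking} $\gamma$
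assigns a subset of $\Preds$ to each position. It does not affect the relations.
The \emph{$B$-sphere} of a tuple of positions in $(w,\gamma)$ is the graph
induced by the positions at distance at most $B$ from some component. It retains
the relations, labels, and marking, has the tuple as constants, and forgets the
data values. We identify isomorphic spheres.

\section{Logic}\label{sec:logic}

The logic $\mathrm{MSO}(\Sig)$ has the atoms $\ell(x)=a$, $x\lhd y$, $x=y$,
$x\in X$, and $d^k(x)=d^l(y)$. Its first-order and existential fragments are FO
and EMSO. The \emph{local} logics rFO and rEMSO of~\cite{Bol11} admit the last
atom only in the form $d^k(x)=d^l(x)$.

We define \emph{paths} $\pi$, \emph{queries} $\tau$, and the formulas $\phi$ of
$\mathrm{hFO}(\Sig)$ by
\begin{align*}
\pi &::= \rel^{-1} \mid \psi? \mid \pi\cdot\pi \mid \pi+\pi \mid \pi^*\\
\tau &::= \langle u,k\rangle \mid \pi\cdot\tau \mid \tau+\tau\\
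\phi &::= \ell(x)=a \mid x\lhd y \mid x=y \mid x\in X \mid \#\tau(x)\ge c
   \mid \neg\phi \mid \phi\vee\phi \mid \exists x\,\phi\,.
\end{align*}
Here, $u$ is a walk, $k\in[m]$, $c\ge1$, and the \emph{test} $\psi$ is an hFO
formula with at most one free first-order variable. The logic
$\mathrm{hEMSO}(\Sig)$ consists of the formulas
$\exists X_1\ldots\exists X_t\,\phi$ with $\phi\in\mathrm{hFO}(\Sig)$.

A path denotes a relation on positions. The step $\rel^{-1}$ leads to the
$\rel$-predecessor, and $\psi?$ stays at a position that satisfies $\psi$. The
operators are composition, union, and reflexive transitive closure. A query
denotes a set $\tau(i)\subseteq\Data$ at each position $i$. The query
$\langle u,k\rangle$ yields $\{d^k(i\cdot u)\}$, or $\emptyset$ if $i\cdot u$ is
undefined. The query $\pi\cdot\tau$ yields the union of the sets $\tau(j)$ such
that $\pi$ leads from $i$ to $j$, and $+$ is union. The \emph{counting atom}
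$\#\tau(x)\ge c$ holds if $\tau(x)$ has at least $c$ elements.

The size $|\phi|$ is the number of nodes in the syntax tree, where walks count
with their length and constants $c$ are written in binary. Boldface names such
as $\cl{hEMSO}(\Sig)$ denote the classes of definable languages.

We write $d^k$ for $\langle\varepsilon,k\rangle$ and let
\[
\mathit{eq}(\tau_1,\tau_2)(x)\;=\;\#\tau_1(x)\ge1\,\wedge\,\#\tau_2(x)\ge1
\,\wedge\,\neg\bigl(\#(\tau_1+\tau_2)(x)\ge2\bigr).
\]
This says that both queries yield the same single value. Since
$\mathit{eq}(d^k,d^l)(x)$ is equivalent to $d^k(x)=d^l(x)$, the logics rFO and
rEMSO embed into hFO and hEMSO with linear overhead.

\begin{example}
Over $\Sdyn$, let $X$ mark the sends that issue a request, and let $Y$ mark the
sends that answer one. A request may be relayed any number of times, each
receive being followed directly by the next send. With
$\tau=(\proc^{-1}\cdot\msg^{-1})^*\cdot(y\in X)?\cdot d^1$, the formula
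$\forall x\,(x\in Y\to\mathit{eq}(\tau,d^2)(x))$ states that answers are
addressed to the process that issued the request. \eoex
\end{example}

\section{Class Register Automata}\label{sec:cra}

\begin{definition}[\cite{Bol11}]
A \emph{class register automaton} over $\Sig$ is a tuple
$\A=(Q,R,\Delta,(F_\rel)_{\rel\in\Sig},\Phi)$ with finite sets $Q$ of states and
$R$ of registers, sets $F_\rel\subseteq Q$, and a boolean formula $\Phi$ over
atoms `$q\le N$' with $q\in Q$ and $N\in\N$. The finite set $\Delta$ contains
transitions $(p,g)\xrightarrow{a}(q,f)$, where
\begin{itemize}
\item $p:\Sig\rightharpoonup Q$ gives the source states, $a\in\Sigma$, and
$q\in Q$,
\item the guard $g$ is a boolean formula over equations between \emph{terms}
from $[m]\cup(\dom(p)\times R)$, and
\item $f:R\rightharpoonup(\dom(p)\times R)\cup([m]\times\N)$ is the update.
\end{itemize}
\end{definition}

A \emph{run} on $w$ assigns to each position $i$ a configuration $(q_i,\rho_i)$,
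with $q_i\in Q$ and $\rho_i:R\rightharpoonup\Data$. At position $i$, the term
$k$ has the value $d^k(i)$, and the term $(\rel,r)$ has the value
$\rho_{\prev_\rel(i)}(r)$. An equation is true if both sides are defined and
equal. For each $i$, some transition $(p,g)\xrightarrow{\ell(i)}(q_i,f)$ must
satisfy the following:
\begin{itemize}
\item $\dom(p)$ is the set of $\rel$ for which $\prev_\rel(i)$ exists, and
$p(\rel)=q_{\prev_\rel(i)}$;
\item $g$ is true at $i$;
\item $\rho_i(r)$ is the value of $(\rel,r')$ if $f(r)=(\rel,r')$, is some
element of $\Data^k_B(i)$ if $f(r)=(k,B)$, and is undefined if $f(r)$ is.
\end{itemize}
The run is \emph{accepting} if $q_i\in F_\rel$ whenever $i$ has no
$\rel$-successor, and $\Phi$ holds. Here, `$q\le N$' means that $q$ occurs at
most $N$ times.

An update $(k,B)$ with $B\ge1$ is a \emph{guess}. We write $\cl{CRA}(\Sig)$ for
the class of recognized languages, and $\cl{CRA}^-(\Sig)$ for the languages of
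automata without guesses. An automaton is \emph{unambiguous} if no word has two
accepting runs.

A guard cannot inspect a value that is guessed in the same transition. It is
convenient to lift this restriction. A \emph{relaxed} automaton has
$\Phi=\mathit{true}$, and its guards may also use terms $r\in R$, with value
$\rho_i(r)$. In return, the target state of each transition with a guess must
lie outside some $F_\rel$. The \emph{equality type} of a family of terms is the
set of true equations between them. In particular, it tells which terms are
defined.

\begin{lemma}\label{lem:relax}
Let $\A$ be a relaxed automaton and $K=(|\Sig|+1)|R|+m$. There is a class
register automaton $\A'$ with $K$ registers, global condition $\mathit{true}$,
and state set $Q\times E$, where $|E|\le2^{K^2}$, such that on every word
projection is a bijection from the accepting runs of $\A'$ to those of $\A$. It
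is computable in time polynomial in the size of $\A$ and $2^{K^2(|\Sig|+1)}$.
\end{lemma}

\begin{proof}
Besides $R$, the automaton $\A'$ has a register for each term in
$[m]\cup(\Sig\times R)$. It always receives the current value of that term, if
there is one. Thus, the registers of $\A'$ are the terms of $\A$. Let $E$ be the
set of their equality types, and let the final sets be $F_\rel\times E$.

Take a transition $(p,g)\xrightarrow{a}(q,f)$ and types $\eta$ and
$(\eta_\rel)_{\rel\in\dom(p)}$ such that $g$ is true under $\eta$. We add a
transition from the states $(p(\rel),\eta_\rel)$ to $(q,\eta)$ that updates $R$
by $f$. Its guard checks that the registers of each $\rel$-predecessor have type
$\eta_\rel$. If $f$ has no guess, it also checks that the new register contents
have type $\eta$. This is possible because each of them is then undefined or a
copy of an ordinary term.

In an accepting run, a position at which a guess is made has a successor, and
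that successor verifies $\eta$. Every other position verifies $\eta$ itself. So
all types are correct, and the projection is an accepting run of $\A$.
Conversely, an accepting run of $\A$ has exactly one extension with correct
types, and this extension is accepting. \qed
\end{proof}

\section{Realizability of hEMSO Specifications}\label{sec:real}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every signature $\Sig$, we have $\cl{hEMSO}(\Sig)=\cl{CRA}(\Sig)$.

Moreover, let $\phi=\exists X_1\ldots\exists X_t\,\phi_0$ be an hEMSO sentence
with $\phi_0\in\mathrm{hFO}(\Sig)$, and let $n=|\phi|+|\Sig|+|\Sigma|+m$. An
equivalent class register automaton with $\exp_2(O(n))$ registers can be
computed in time $\exp_3(O(n))$. Its accepting runs on a word are in bijection
with the tuples $(X_1,\dots,X_t)$ that satisfy $\phi_0$. In particular, it is
unambiguous if $\phi$ is first-order.
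\end{theorem}

This section treats the translation into automata. We use the effective form of
Hanf's theorem and recall its proof from~\cite{BK12}, since we need a bound on
the thresholds.

\begin{theorem}[cf.\ \cite{Han65,BK12,HKS16}]\label{thm:hanf}
Let $\chi$ be a first-order sentence over labels, predicates from $\Preds$,
relations from $\Sig$, and equality. Let
$n\ge|\chi|+|\Sig|+|\Sigma|+|\Preds|$. In time $\exp_3(O(n))$, one can compute
an equivalent boolean combination of statements ``at least $N$ positions have
the $r$-sphere $s$'', where $r\le3^n$ and $N\le\exp_2(O(n))$.
\end{theorem}

\begin{proof}
We express each subformula of quantifier rank $q$ by such statements and by
atoms that specify a sphere of radius less than $3^q$ around a tuple of its free
variables. Atomic formulas and connectives are immediate.

Consider $\exists y\,\psi(\bar x,y)$, where $\psi$ has rank $q$, and let
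$r=3^q-1$. By induction, $\psi$ is equivalent to
$\bigvee_s(\mathit{sph}_s(\bar x,y)\wedge\beta_s)$. Here, $\mathit{sph}_s$ says
that the $r$-sphere of $(\bar x,y)$ is $s$, and $\beta_s$ has no free variables.
It remains to express $\exists y\,\mathit{sph}_s(\bar x,y)$.

We distinguish cases according to the $(3r+1)$-sphere of $\bar x$. Call $y$
\emph{near} if its distance from $\bar x$ is at most $2r+1$. In each case, we
know the $r$-spheres of $y$ and of $(\bar x,y)$ for all near $y$. For any other
$y$, the $r$-sphere of $(\bar x,y)$ is the disjoint union of those of $\bar x$
and $y$. Hence, there are two ways to realize $s$. Either a near $y$ does so, or
$s$ is the disjoint union of the $r$-sphere of $\bar x$ and a one-center sphere
that occurs more often in total than at near positions.

All spheres involved have at most $K=n(2n+1)^{3^n}$ nodes. So the thresholds are
at most $K+1$, and the spheres can be listed and compared in time
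$2^{K^{O(1)}}$. Each of the at most $n$ quantifiers multiplies the size by a
factor of that form. \qed
\end{proof}

Counting atoms will be replaced with predicates. A \emph{definition} is an
expression $P\leftrightarrow\#\tau\ge c$, where $P\in\Preds$ and all tests in
$\tau$ are predicates from $\Preds$. A marking $\gamma$ \emph{respects} it if
$P\in\gamma(i)$ holds exactly at the positions $i$ with $|\tau(i)|\ge c$.

\begin{proposition}\label{prop:view}
Let $\Defs$ be a set of definitions and $B\le2^{O(n)}$. Assume that $|\Sig|$,
$|\Sigma|$, $m$, $|\Preds|$, and the total size of $\Defs$ are $O(n)$. In time
$\exp_3(O(n))$, one can compute a class register automaton $\A_B$ with
$\exp_2(O(n))$ registers and global condition $\mathit{true}$, together with
maps $\mathit{mark}$ and $\mathit{sph}$ on its states, such that the following
hold for every $w$:
\begin{itemize}
\item[(a)] Setting $\gamma(i)=\mathit{mark}(q_i)$ defines a bijection from the
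accepting runs on $w$ to the markings of $w$ that respect $\Defs$.
\item[(b)] In an accepting run, $\mathit{sph}(q_i)$ is the $B$-sphere of $i$ in
$(w,\gamma)$.
\end{itemize}
\end{proposition}

We first derive the translation from this proposition.

\begin{proof}[of Theorem~\ref{thm:main}, from formulas to automata]
Let $\Preds$ consist of $X_1,\dots,X_t$, a predicate $P_\alpha$ for each
occurrence $\alpha$ of a counting atom, and a predicate $P_\psi$ for each
occurrence $\psi$ of a test. For a formula $\psi$, obtain $\hat\psi$ by
replacing every outermost counting atom $\alpha$, with variable $x$, by
$P_\alpha(x)$. For each $\alpha=(\#\tau(x)\ge c)$, put into $\Defs$ the
definition $P_\alpha\leftrightarrow\#\tau'\ge c$, where $\tau'$ is $\tau$ with
every outermost test $\psi$ replaced by $P_\psi$. Finally, let
\[
\chi\;=\;\hat\phi_0\wedge\bigwedge_{\text{tests }\psi}
\forall y\,\bigl(P_\psi(y)\leftrightarrow\hat\psi(y)\bigr).
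\]
Both $\chi$ and $\Defs$ have size $O(n)$. Fix an interpretation of
$X_1,\dots,X_t$. By induction on the nesting of tests, exactly one marking
extends it, respects $\Defs$, and satisfies the big conjunction. This marking
gives each $P_\alpha$ and $P_\psi$ its intended meaning, so it satisfies
$\hat\phi_0$ iff $\phi_0$ holds. Thus, the tuples that satisfy $\phi_0$
correspond bijectively to the markings that respect $\Defs$ and satisfy $\chi$.

Apply Theorem~\ref{thm:hanf} to $\chi$, let $B$ be the largest radius that
occurs, and take $\A_B$. By (b), each statement in the normal form says that at
least $N$ positions carry a state from some set $Z\subseteq Q$. We write this as
a formula $[Z\ge N]$ over atoms `$q\le N'$'. The cases $|Z|\le1$ and $N=0$ are
trivial. Otherwise, split $Z$ into halves $Z_1,Z_2$ and use
\[
[Z\ge N]\;=\;\bigvee_{j=0}^{N}\bigl([Z_1\ge j]\wedge[Z_2\ge N-j]\bigr).
\]
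The size is $(N+2)^{O(1+\log|Q|)}\le\exp_3(O(n))$. We take the resulting boolean
combination as the global condition. By (a), the accepting runs now correspond
bijectively to the markings that respect $\Defs$ and satisfy $\chi$. \qed
\end{proof}

\paragraph{The Loop Coloring.}
To know the sphere of $i$, it suffices to know which short walks return to $i$.
We reduce this to comparisons of letters. If $i\cdot u$ is defined, the
\emph{$u$-trace} of $i$ is the sequence of letters $w_{i\cdot v}$, where $v$
ranges over the prefixes of $u$. Applying \eqref{eq:mono} to each step of $u$,
we obtain:
\begin{equation}\label{eq:trace}
\text{if $i$ and $j$ have the same $u$-trace, then }
i<j \text{ iff } i\cdot u<j\cdot u.
\end{equation}
Call $i$ \emph{$u$-periodic} if $i\cdot uu$ is defined and the positions $i$ and
$i\cdot u$ have the same $u$-trace. On the colors $\{0,1,*\}$, let
$\overline0=1$, $\overline1=0$, and $\overline{*}=*$.

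\begin{lemma}\label{lem:color}
For every data word and every walk $u$, exactly one coloring $\col_u$ of the
positions satisfies
\begin{equation}\label{eq:color}
\col_u(i)=
\begin{cases}
\overline{\col_u(i\cdot u)} & \text{if $i$ is $u$-periodic,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
For this coloring, $\col_u(i)=*$ iff $i\cdot u=i$.
\end{lemma}

\begin{proof}
If $i\cdot u=i$, then $i$ is $u$-periodic, and \eqref{eq:color} forces the color
$*$. Suppose that $i\cdot u$ is undefined or differs from $i$. If all positions
$i\cdot u^t$ were $u$-periodic, they would share one $u$-trace. By
\eqref{eq:trace}, they would then form an infinite strictly monotone sequence,
which is impossible. So there is a least $t(i)$ such that $i\cdot u^{t(i)}$ is
not $u$-periodic, and \eqref{eq:color} forces the color $t(i)\bmod2$.

These forced colors do satisfy \eqref{eq:color}. Indeed, let $i$ be $u$-periodic
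with $i\cdot u\ne i$. By injectivity, $i\cdot u$ is not a fixed point of $u$
either, and $t(i\cdot u)=t(i)-1$. \qed
\end{proof}

\paragraph{The View Automaton.}
We now prove Proposition~\ref{prop:view} by constructing a relaxed automaton.
Let $B'$ be the maximum of $4B+2$ and the lengths of the walks in $\Defs$. Let
$W_0$ and $W$ be the sets of walks of length at most $2B+1$ and $B'$,
respectively. An \emph{annotation} is an element of
\[
\Lambda=\Sigma\times2^{\Preds}\times\{0,1,*\}^{W_0}.
\]
A state is a partial map $\lambda:W\rightharpoonup\Lambda$. At position $i$, the
entry $\lambda(u)$ is meant to be the annotation of $i\cdot u$. The set $F_\rel$
contains the states that are undefined on all walks beginning with $\rel$. For
$u\in W$ and $k\in[m]$, a \emph{view register} $[u,k]$ is meant to hold
$d^k(i\cdot u)$.

Next, consider a definition $P\leftrightarrow\#\tau\ge c$ in $\Defs$. Reading
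$\tau$ as a regular expression, we obtain a finite automaton with $O(n)$
\emph{nodes} and an initial node $s_0$. Its edges carry steps $\rel^{-1}$ or
tests, and each node has a set of \emph{exits} $\langle u,k\rangle$. Let
$D_i(s)$ be the set of values that are obtained by starting in node $s$ at
position $i$, following edges, and evaluating an exit. Then,
$\tau(i)=D_i(s_0)$. Let $T_i(s)$ be the set of nodes reachable from $s$ through
tests that hold at $i$. The set $D_i(s)$ is the union of
\begin{itemize}
\item[(i)] the sets $\{d^k(i\cdot u)\}$ for the exits $\langle u,k\rangle$ of
nodes in $T_i(s)$, and
\item[(ii)] the sets $D_{\prev_\rel(i)}(s')$ for the $\rel^{-1}$-edges from a
node in $T_i(s)$ to a node $s'$,
\end{itemize}
where sets that refer to undefined positions are omitted. For each definition
and each node $s$, we provide a \emph{list} of $c$ registers. It is meant to
hold $\min(c,|D_i(s)|)$ distinct elements of $D_i(s)$.

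A transition is determined by its source states $p$, its target state $\lambda$,
and an equality type $\eta$. The type concerns the current data values, the
registers of the predecessors, and the new contents of the view registers. The
guard asserts $\eta$. The following conditions say when the transition exists
and define its update. In T2--T5, $v$ ranges over walks with $|v|<B'$.
\begin{itemize}
\item[T1] $\lambda(\varepsilon)$ is defined, and its $\Sigma$-component is the
label that is read.
\item[T2] If $\rel\notin\dom(p)$, then $\lambda(\rel^{-1}v)$ is undefined.
\item[T3] If $\rel\in\dom(p)$, then $\lambda(\rel^{-1}v)=p(\rel)(v)$ and
$p(\rel)(\rel v)=\lambda(v)$. In either equation, both sides may be undefined.
\item[T4] The update of $[\varepsilon,k]$ is $(k,0)$. That of $[\rel^{-1}v,k]$
is $(\rel,[v,k])$ if $\rel\in\dom(p)$. That of $[\rel v,k]$ is the guess
$(k,B')$ if $\lambda(\rel v)$ is defined. All other view registers become
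undefined.
\item[T5] If $\rel\in\dom(p)$ and $\lambda(v)$ is defined, then $\eta$ equates
the term $(\rel,[\rel v,k])$ with the new content of $[v,k]$, for all $k$.
\item[T6] For each $u\in W_0$, the $u$-color in $\lambda(\varepsilon)$ obeys
\eqref{eq:color}, where the color of $i\cdot u$ is read from $\lambda(u)$. The
position counts as $u$-periodic if, for all prefixes $z$ of $u$, the entries
$\lambda(z)$ and $\lambda(uz)$ are defined and have the same
$\Sigma$-component, and $\eta$ equates the new contents of $[z,k]$ and $[uz,k]$
for all $k$.
\item[T7] For each list, with node $s$, enumerate in a fixed order the new view
registers named in (i) and the registers of the predecessors' lists named in
(ii). Here, tests are evaluated on $\lambda(\varepsilon)$. Using $\eta$, delete
undefined and repeated values. The first $c$ remaining values, or all of them if
there are fewer, form the new list, and its other registers become undefined. To
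receive the new content of $[u,k]$, a list register uses the same update as
$[u,k]$, and we add to the guard that the two new contents agree.
\item[T8] For each definition $P\leftrightarrow\#\tau\ge c$, the predicate $P$
occurs in $\lambda(\varepsilon)$ iff the new list for $s_0$ has length $c$.
\end{itemize}
A guess is made only if some $\lambda(\rel v)$ is defined, and then
$\lambda\notin F_\rel$. So this is indeed a relaxed automaton.

\begin{proof}[of Proposition~\ref{prop:view}]
Take an accepting run $(\lambda_i,\rho_i)_i$ and let
$\kappa(i)=\lambda_i(\varepsilon)$. We claim that, for all $i$, $u\in W$, and
$k\in[m]$,
\begin{equation}\label{eq:view}
\lambda_i(u)=\kappa(i\cdot u)\qquad\text{and}\qquad
\rho_i([u,k])=d^k(i\cdot u),
\end{equation}
where all of these are undefined if $i\cdot u$ is. We use induction on $|u|$.
The case $u=\varepsilon$ is T1 and T4. The case $u=\rel^{-1}v$ follows from
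T2--T4 and the hypothesis at $\prev_\rel(i)$. Let $u=\rel v$. If $i$ has no
$\rel$-successor, then $\lambda_i\in F_\rel$. Hence, $\lambda_i(u)$ is
undefined, and so is the register, by T4. Otherwise, let $j=\nxt_\rel(i)$. By T3
at $j$, we have $\lambda_i(u)=\lambda_j(v)=\kappa(j\cdot v)$. If this is
defined, T5 at $j$ gives $\rho_i([u,k])=\rho_j([v,k])=d^k(j\cdot v)$. If not,
the register is undefined by T4. This proves \eqref{eq:view}.

By \eqref{eq:view}, condition T6 is precisely \eqref{eq:color}. So the colors in
$\kappa$ are those of Lemma~\ref{lem:color}. Let $\gamma$ be the marking
contained in $\kappa$. By induction on $i$, each list holds $\min(c,|D_i(s)|)$
distinct elements of $D_i(s)$. Indeed, if one of the sets in (ii) has at least
$c$ elements, then its list alone supplies $c$ distinct candidates. Otherwise,
the candidates exhaust $D_i(s)$. Now T8 shows that $\gamma$ respects $\Defs$.

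The run is determined by $\gamma$. The colors are fixed by
Lemma~\ref{lem:color}, the states and view registers by \eqref{eq:view}, and the
lists by T7. Conversely, let $\gamma$ respect $\Defs$, and define a sequence of
configurations in just this way. It satisfies T1--T8 and the local acceptance
conditions. Its guesses are legal, as $d^k(i\cdot u)\in\Data^k_{B'}(i)$ for
$u\in W$. This proves (a), where $\mathit{mark}(\lambda)$ is the
$2^\Preds$-component of $\lambda(\varepsilon)$.

For (b), the nodes of the $B$-sphere of $i$ are the positions $i\cdot u$ with
$|u|\le B$. Their labels and marking are listed in $\lambda_i$. For two such
nodes, Lemma~\ref{lem:color} gives
\[
i\cdot u=i\cdot v \iff \col_{uv^{-1}}(i)=*\,,\qquad
(i\cdot u)\lhd(i\cdot v)\iff\col_{u\rel v^{-1}}(i)=*\,.
\]
Both walks lie in $W_0$. So the sphere can be computed from $\lambda_i$, which
defines $\mathit{sph}$. On states that describe no sphere, its value is
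irrelevant.

Finally, $|W|\le(2|\Sig|+1)^{B'}\le\exp_2(O(n))$, and each constant $c$ is at
most $2^{O(n)}$. Thus, $|R|$ and $\log|Q|\le|W|\log(|\Lambda|+1)$ are both at
most $\exp_2(O(n))$. The triples $(p,\lambda,\eta)$ can therefore be enumerated
and checked in time $\exp_3(O(n))$. Lemma~\ref{lem:relax} yields $\A_B$ within
the same bounds. \qed
\end{proof}

\section{From Automata to Logic}\label{sec:back}

The translation into full MSO logic in~\cite[Thm.~3]{Bol11} follows a register
back to the position where it was filled. A query can do the same.

\begin{proof}[of Theorem~\ref{thm:main}, from automata to formulas]
Let $\A$ be given. We existentially quantify a set $X_\delta$ for each
transition $\delta$. We also quantify a set $Y_{r,u}$ for each register $r$ and
each walk $u$ that is no longer than the largest radius in an update. A
first-order formula states that
\begin{itemize}
\item the sets $X_\delta$ partition the positions, in accordance with the labels
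and the source states;
\item the local acceptance conditions and $\Phi$ hold;
\item if $x\in X_\delta$ and $\delta$ updates $r$ by $(k,B)$, then
$x\in Y_{r,u}$ for exactly one $u$, and for this $u$ we have $|u|\le B$ and
$x\cdot u$ is defined.
\end{itemize}
In the last case, we let $r$ receive $d^k(x\cdot u)$. The sets then determine
all register contents $\rho_i(r)$, and every legal choice of guesses arises in
this way. It remains to check the guards. If $m=0$, then all registers stay
undefined and all equations are false. So assume $m\ge1$.

Form a graph on $R$ with an edge from $r$ to $r'$, labeled
$(y\in X_\delta)?\cdot\rel^{-1}$, whenever $\delta$ updates $r$ by $(\rel,r')$.
By Kleene's theorem, there is a path expression $\pi_{r,r'}$ for the label
sequences that lead from $r$ to $r'$. Here, $\mathit{true}?$ and
$\mathit{false}?$ stand for the empty word and the empty set. Let $\tau_r$ be
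the sum of the queries
\[
\pi_{r,r'}\cdot(y\in X_\delta\wedge y\in Y_{r',u})?\cdot\langle u,k\rangle
\]
over all $r',\delta,u,k$ such that $\delta$ updates $r'$ by some $(k,B)$. An
empty sum is $\mathit{false}?\cdot d^1$. By induction on $i$, the set
$\tau_r(i)$ is $\{\rho_i(r)\}$ if the register is defined, and empty otherwise.
We represent the term $k$ by $d^k$, the term $(\rel,r)$ by
$\rel^{-1}\cdot\tau_r$, and equations by $\mathit{eq}$. An hFO formula can now
require the guard of $\delta$ at every position of $X_\delta$. \qed
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The bounds of Theorem~\ref{thm:main} are optimal up to the constant in $O(n)$,
already for the first-order part of the logic of~\cite{Bol11}. Throughout this
section, alphabets are fixed and contain the few labels that we name.

\begin{theorem}\label{thm:lower}
There are sentences $\phi_n\in\mathrm{rFO}(\Sone)$ and
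$\chi_n\in\mathrm{rFO}(\Sdyn)$ of size $O(n)$ such that, for all $n\ge2$,
\begin{itemize}
\item[(a)] every class register automaton for $\phi_n$ has
$|Q|+|R|\ge\exp_3(n-1)$;
\item[(b)] every class register automaton for $\chi_n$ has
$|R|\ge\frac12\exp_2(n)$, however many states it has.
\end{itemize}
\end{theorem}

We use the cut-and-paste method of~\cite{Tho96}. Some care is needed, since a
guess may look across the cut. A \emph{fooling family} for a language $L$
consists of words $U_G$ and $V_G$, for $G$ in an index set $\Ind$. All $U_G$
have the same length $h$, and the following hold for all $G,H\in\Ind$.
\begin{itemize}
\item[F1] $U_GV_H\in L$ iff $G=H$.
\item[F2] In $U_GV_H$, the edges that end in $U_G$ depend only on $G$, and those
that end in $V_H$ depend only on $H$. The set
$C=\{(i,\rel)\mid i\le h<\nxt_\rel(i)\}$ depends on neither.
\item[F3] The set $\Data^k_B(i)$ in $U_GV_H$ includes the corresponding set in
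$U_GV_G$ if $i\le h$, and the one in $U_HV_H$ if $i>h$.
\end{itemize}
The \emph{interface} of a run consists of the configurations at the positions
named in $C$ and the number of occurrences of each state among the first $h$
positions.

\begin{lemma}\label{lem:cut}
Suppose that $\A$ recognizes $L$, and choose an accepting run $\xi_G$ on each
$U_GV_G$. These runs have pairwise distinct interfaces. In particular, if the
family uses at most $D$ data values, then
\begin{equation}\label{eq:cut}
|\Ind|\;\le\;\bigl(|Q|\,(D+1)^{|R|}\bigr)^{|C|}\,(h+1)^{|Q|}.
\end{equation}
If $\A$ has no guesses, then F3 is not needed.
\end{lemma}

\begin{proof}
Suppose that $\xi_G$ and $\xi_H$ have the same interface. On $U_GV_H$, use
$\xi_G$ for the first $h$ positions and $\xi_H$ for the others. By F2, each
position sees the same predecessor configurations, and has successors for the
same relations, as in the run it is taken from. By F3, its guesses remain legal.
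Every state occurs as often as in $\xi_H$. So we have an accepting run, and
$G=H$ by F1. \qed
\end{proof}

Call a family \emph{mirrored} if, in each $U_GV_G$, the reflection
$i\mapsto2h+1-i$ is an automorphism of the undirected graph that preserves the
data values, and every edge across the cut joins a position to its reflection.
A mirrored family with F2 also satisfies F3. To see this, fold a path of
$U_GV_G$ into the half in which it starts. The path does not get longer, and its
end keeps the same data values. The folded path exists in every word of the
family that contains this half. Similar gluings of a graph to a copy of itself
are used for local proofs in~\cite{GS16}.

\begin{proof}[of Theorem~\ref{thm:lower}]
Let $K=\exp_2(n)$.

\smallskip\noindent
(a) We compare trees of height $2^n$, as in~\cite{FG04,BK12}. Number the nodes
of the complete binary tree with $K$ leaves by $1,\dots,2K-1$, so that the
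children of $j$ are $2j$ and $2j+1$. To encode the tree, take fresh values $e_j$
and list the nodes in order. An inner node $j$ contributes three positions with
the values $e_j,e_{2j},e_{2j+1}$. A leaf $j$ contributes one position with the
value $e_j$ and a label $\lab0$ or $\lab1$. A node is represented by its first
position. The root is labeled $\lab a$ or $\lab b$, and all remaining positions
get a neutral label.

If $x$ is an inner node, its children are the $\prec_\sim$-successors of $x+1$
and $x+2$. Hence, a fixed formula $\theta_0(x,y,x',y')$ says, for inner nodes
$x$ and $x'$, that $y$ and $y'$ are children of $x$ and $x'$ on the same side.
Let $\theta_{j+1}(x,y,x',y')$ be
\[
\exists z,z'\;\forall\bar s\;
\bigl((\bar s=(x,z,x',z')\vee\bar s=(z,y,z',y'))\to\theta_j(\bar s)\bigr).
\]
Then, $\theta_n$ has size $O(n)$. For roots $x$ and $x'$, it says that $y$ and
$y'$ are corresponding leaves. Let
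\begin{multline*}
\phi_n=\forall x\,\Bigl(\ell(x)=\lab a\to\exists x'\,\bigl(\ell(x')=\lab b\;\wedge\\
\forall y,y'\,(\theta_n(x,y,x',y')\to
(\ell(y)=\lab1\leftrightarrow\ell(y')=\lab1))\bigr)\Bigr).
\end{multline*}

Let $M=2^{K-1}$, and let $\Ind$ consist of the $M$-element subsets of
$\{0,1\}^K$. Thus, $|\Ind|\ge2^M$. The word $U_G$ lists $M$ trees with root
label $\lab a$ whose leaves spell the elements of $G$. The word $V_H$ does the
same for $H$ with root label $\lab b$. We use one fixed sequence of data values
for all the words $U_GV_H$, with disjoint values for distinct trees. Now,
$U_GV_H\models\phi_n$ iff $G\subseteq H$, that is, iff $G=H$. Conditions F2 and
F3 hold because only labels vary. We have $|C|=1$ and $h,D<4KM$, so that
\eqref{eq:cut} yields
\[
M\le(2|Q|+|R|)\log(4KM)\le6K\,(|Q|+|R|).
\]
As $K\ge16$, we obtain $|Q|+|R|\ge2^K/(12K)\ge2^{\sqrt K}=\exp_3(n-1)$.

\smallskip\noindent
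(b) Let $M$ be large. Take $KM$ \emph{clients} and $KM$ \emph{servers}, each
divided into $K$ groups of size $M$. An index $G\in\Ind$ is a bipartite graph
that consists of one perfect matching between each group of clients and each
group of servers. It is $K$-regular, and $|\Ind|=(M!)^{K^2}$.

In $U_G$, every process $c$ goes through two phases. In the first phase, it
performs one \emph{link event} for each neighbor $d$ in $G$, namely $!(c,d)$ if
$c$ is a client and $?(c,d)$ if $c$ is a server. Each link event is followed by
$!(c,c)$. The second phase is
\[
\bigl(\,?(c,c)\;?(c,c)\;!(c,c)\,\bigr)^{K-1}\;?(c,c)\,.
\]
The word $U_G$ lists the first phases of the clients, then those of the servers,
and then all second phases, with the processes in a fixed order. We obtain $V_G$
by reversing $U_G$ and exchanging the labels $!$ and $?$.

Within $U_G$, each process sends $2K-1$ messages to itself and receives each of
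them later. So all messages of $U_GV_H$ stay within one half. Apart from
self-messages, there is a message from client $c$ to server $d$ iff
$(c,d)\in G$, and one from $d$ to $c$ iff $(c,d)\in H$. The cut is crossed by
one $\proc$-edge per process, which joins its last position in $U_G$ to the
reflection of that position. Hence, F2 holds, the family is mirrored, and
$|C|=D=2KM$.

Call an edge \emph{internal} if it is a $\proc$-edge or a self-message. This is
expressible in rFO. For $s<2K-1$, at most three internal edges lead from the
$s$-th self-send of a process to its $(K+\lceil s/2\rceil)$-th self-send. This
step replaces $2K-s$ with $\lfloor(2K-s)/2\rfloor$. Therefore, each link event
is at most $3\cdot2^n+2$ internal edges away from the last position of its
process in $U_G$. Any two link events of one process in $U_GV_H$ are thus joined
by at most $6\cdot2^n+5\le2^{n+4}$ internal edges, ignoring directions. The
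doubling from (a) gives a formula $\nu(x,y)$ of size $O(n)$ stating that $x$ and
$y$ are joined by at most $2^{n+4}$ internal edges. It implies that $x$ and $y$
belong to the same process. Consequently,
\begin{multline*}
\chi_n=\forall x,y\,\bigl(x\msg y\wedge d^1(x)\ne d^2(x)\;\to\\
\exists x',y'\,(x'\msg y'\wedge\nu(y,x')\wedge\nu(x,y'))\bigr)
\end{multline*}
holds in $U_GV_H$ iff $G=H$.

Fix $n$ and an automaton, and let $M$ tend to infinity. Since $h=O(M)$, taking
logarithms in \eqref{eq:cut} gives
\[
(K^2-o(1))\,M\log M\;\le\;(2K|R|+o(1))\,M\log M\,.
\]
Hence, $|R|\ge K/2$. \qed
\end{proof}

We turn to expressiveness over one-dimensional data words. Part (b) below was
shown in~\cite[Lemma~1]{Bol11} for two data values and no successor relation.
Part (c) adapts the permutation pictures of~\cite{KM01}.

\begin{theorem}\label{thm:sep}
Over $\Sone$, we have
\[
\text{(a)}\ \ \cl{FO}\not\subseteq\cl{CRA},\qquad
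\text{(b)}\ \ \cl{rFO}\not\subseteq\cl{CRA}^-,\qquad
\text{(c)}\ \ \cl{CRA}^-\not\subseteq\cl{EMSO}.
\]
\end{theorem}

\begin{proof}
In each part, $N$ is sufficiently large.

\smallskip\noindent
(a) Let $N$ be even and let $G$ range over the subsets of $[N]^2$ of size
$N^2/2$. The word $U_G$ lists a factor $(\lab a,c)(\lab b,d)$ for each
$(c,d)\in G$ and ends in $(\lab b,1)\ldots(\lab b,N)$. The word $V_G$ is its
reverse, with $\lab a$ replaced by $\lab a'$. The FO sentence
\begin{multline*}
\forall x,y\,\bigl(\ell(x)=\lab a\wedge x\prec_{+1}y\to
\exists x',y'\,(\ell(x')=\lab a'\wedge y'\prec_{+1}x'\\
{}\wedge d^1(x)=d^1(x')\wedge d^1(y)=d^1(y'))\bigr)
\end{multline*}
holds in $U_GV_H$ iff $G=H$. The family satisfies F2 and is mirrored, with
$|C|=N+1$. So \eqref{eq:cut} would give $2^{N^2/2}\le2^{O(N\log N)}$, which is
false.

\smallskip\noindent
(b) Let $G,H$ range over the permutations of $[N]$, and take distinct values
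$a_i,b_i,e_i,f_i$. We show only data values. Let $U_G=Z\,Z_G$, where
\[
Z=\prod_{i}a_ib_i\;\prod_{i}e_if_i\,,\qquad
Z_G=\prod_i a_i\,e_{G(i)}\,,\qquad
V_H=\prod_i b_i\,f_{H(i)}\,.
\]
The positions with a value $a_i$ in $Z_G$ are labeled $\lab a$, and all others
$\lab b$. Consider the walk
\[
u={\prec_\sim^{-1}}\;{\prec_{+1}}\;{\prec_\sim}\;{\prec_{+1}}\;
{\prec_\sim^{-1}}\;{\prec_{+1}^{-1}}\;{\prec_\sim}\;{\prec_{+1}^{-1}}\,.
\]
From $a_i$ in $Z_G$, it passes through $a_i,b_i$ in $Z$, then $b_i,f_{H(i)}$ in
$V_H$, then $f_{H(i)},e_{H(i)}$ in $Z$, and ends at $a_{G^{-1}(H(i))}$ in $Z_G$.
So F1 holds for the rFO sentence $\forall x\,(\ell(x)=\lab a\to x\cdot u=x)$.
Condition F2 holds too, and $C$ names only position $h$ and positions of $Z$.

Without guesses, the configurations on the fixed word $Z$ are determined by the
$4N$ transitions taken there. Hence, there are at most
$|\Delta|^{4N}\cdot|Q|(4N+1)^{|R|}\cdot(6N+1)^{|Q|}<N!$ interfaces. This
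contradicts Lemma~\ref{lem:cut}.

\smallskip\noindent
(c) For permutations $G,H$ of $[N]$ and $T\ge2$, let $w(G,H)$ consist of the
following \emph{columns} $0,\dots,T+1$, where the values $e^j_i$ are distinct:
\[
\prod_i(\lab s,e^0_i)\,,\qquad
\prod_i(\lab{in},e^{j-1}_{G_j(i)})(\lab{out},e^j_i)\ \ (j\in[T])\,,\qquad
\prod_i(\lab t,e^T_{H(i)})\,.
\]
Here, $G_1=G$, and $G_j$ is the identity for $j>1$.

Let $\A$ store the current label in its state, use registers $r_1,r_2$, and have
trivial acceptance conditions. At an $\lab s$-position, $r_1$ receives the
current value, and $r_2$ receives the content of $r_1$ at the
$\prec_{+1}$-predecessor, if there is one. Positions labeled $\lab{in}$ or
$\lab t$ copy both registers from their $\prec_\sim$-predecessor. Positions
labeled $\lab{out}$ copy them from their $\prec_{+1}$-predecessor. At a
$\lab t$-position that follows another $\lab t$-position, the guard is
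$(\prec_\sim,r_2)=(\prec_{+1},r_1)$. This automaton has no guesses. It accepts
$w(G,H)$ iff $G(H(i+1))=G(H(i))+1$ for all $i<N$, that is, iff $H=G^{-1}$.

Suppose that $\exists\bar X\,\psi\in\mathrm{EMSO}$ defines the language of $\A$.
Every value occurs twice in $w(G,H)$. On these words, we may therefore replace
$d^1(x)=d^1(y)$ with $x=y\vee x\prec_\sim y\vee y\prec_\sim x$. By
Theorem~\ref{thm:hanf}, the truth of $\psi$ then depends only on how often each
$B$-sphere occurs, for some $B$. Fix $T=2B+4$, and call the columns up to $B+2$
the \emph{left} part. Edges connect only equal or adjacent columns. So, for a
given marking, the spheres in the left part do not depend on $H$, and the other
spheres do not depend on $G$.

For each $G$, choose a marking $\bar X$ of $w(G,G^{-1})$ that satisfies $\psi$.
Record this marking and the number of occurrences of each sphere in the left
part. There are only $2^{O(N)}<N!$ records, so some $G\ne G'$ have the same
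record. With their common marking, $w(G,G'^{-1})$ has the same sphere counts as
$w(G',G'^{-1})$. Thus, it satisfies $\psi$, although $\A$ rejects it. \qed
\end{proof}

Since $\cl{CRA}\subseteq\cl{MSO}$ by~\cite[Thm.~3]{Bol11},
Theorems~\ref{thm:main} and~\ref{thm:sep} show that all four inclusions left
undecided in~\cite[Thm.~4]{Bol11} are strict.

\begin{corollary}\label{cor:hier}
Over $\Sone$, we have
\[
\cl{rEMSO}\subsetneq\cl{hEMSO}=\cl{CRA},\qquad
\cl{CRA}^-\subsetneq\cl{CRA},\qquad
\cl{rEMSO}\subsetneq\cl{EMSO}\subsetneq\cl{MSO}.
\]
Moreover, $\cl{EMSO}$ is incomparable with both $\cl{CRA}$ and $\cl{CRA}^-$, and
$\cl{rEMSO}$ is incomparable with $\cl{CRA}^-$.
\end{corollary}

\section{Infinite Data Words}\label{sec:inf}

Now let signatures be interpreted over infinite data words. As
in~\cite[Sect.~7]{Bol11}, we add the first-order quantifier $\exists^\infty$ to
the logic, and we allow atoms `$q=\infty$' in $\Phi$. This gives the classes
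$\cl{hEMSO}^\infty(\Sig)$ and $\omega\text{-}\cl{CRA}(\Sig)$. The translation of
the local logic given there is not effective.

\begin{theorem}
For every signature $\Sig$, we have
$\cl{hEMSO}^\infty(\Sig)=\omega\text{-}\cl{CRA}(\Sig)$. Sentences are translated
into automata effectively, with the time and register bounds of
Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Section~\ref{sec:back} carries over, as $\exists^\infty$ expresses the new
atoms. In the other direction, finiteness of the word matters in two places.

First, in Theorem~\ref{thm:hanf}, we also admit statements ``infinitely many
positions have the $r$-sphere $s$''. They translate into disjunctions of atoms
`$q=\infty$'. The quantifier $\exists^\infty$ distributes over the finite
disjunction in that proof, and only finitely many positions are near $\bar x$.
So $\exists^\infty y\,\mathit{sph}_s(\bar x,y)$ holds iff $s$ is the disjoint
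union of the $r$-sphere of $\bar x$ and a one-center sphere that occurs
infinitely often.

Second, we add a requirement to \eqref{eq:color}: if $\col_u(i)=*$, then
$i\cdot u^{-1}$ is defined and $u$-periodic. It can be checked as in T6, with
walks of length at most $2|u|$. Fixed points of $u$ still have the color $*$.
Conversely, if $\col_u(i)=*$, then $i\cdot u^t$ is defined, $u$-periodic, and
colored $*$ for all $t\in\mathbb Z$. By \eqref{eq:trace}, this sequence is
constant or strictly monotone. The latter is impossible in $\N$, so
$i\cdot u=i$.

A solution still exists. Draw an arc from $i$ to $i\cdot u$ for each
$u$-periodic $i$ that is not a fixed point. By injectivity and \eqref{eq:trace},
these arcs partition the positions that are not fixed points into paths. Color
each path alternately with $0$ and $1$, so that its last position, if any,
gets $0$.

The coloring may no longer be unique, so the bijection in
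Proposition~\ref{prop:view}(a) becomes a surjection. This suffices for the
equivalence of the automaton and the sentence. \qed
\end{proof}

\section{Conclusion}\label{sec:concl}

Class register automata have an exact logical counterpart over every signature,
and the worst-case cost of realizing a specification is triply exponential. Our
lower bound on registers alone uses message passing. We do not know whether it
also holds over $\Sone$ when the number of states is unrestricted. Another
question is how far monotonicity can be weakened. It enters our construction
only through \eqref{eq:trace}, and a substitute for it might extend the results
to systems with stacks.

\end{document}
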